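\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,tabularx,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ep}{E_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\downarrow}
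\newcommand{\up}{\uparrow}
\newcommand{\one}{\mathbf 1}

\title{\bfseries Monotone Sobolev functions:\\
real-analytic approximation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $n\ge2$ and $1\le p<\infty$, we prove that a continuous
Lebesgue monotone function in $W^{1,p}$ on a bounded open subset of
$\R^n$ is a uniform and strong Sobolev limit of real-analytic monotone
functions with the same Sobolev boundary values. On components where
the function is nonconstant, the approximants are Morse functions
without local extrema. Their $p$-energy is strictly smaller unless the
function is a minimizer. They can instead be taken smooth and locally
affine outside a set of small measure. This improves the
$C^{1,\alpha}_{\loc}$ approximation theorem of Zhong and settles the
two points he left open in the approximation part of a question of
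Ntalampekos. Apart from uniform convergence, the result extends to
discontinuous weakly monotone functions. For $n\ge3$ we determine
exactly which Sobolev functions can be approximated. All of them can if
$p\le n-1$. For $p>n-1$ the criterion is a condition on the
semicontinuous envelopes, and it also describes the weak limits of
monotone functions.
\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Ntalampekos's question and the approximation problem}

Ntalampekos~\cite[Question~1.8]{N2020} asked whether his approximation
theorem for monotone Sobolev functions in the plane has an analogue in
higher dimensions. We show that it does, with real-analytic
approximants and including the endpoint $p=1$. Throughout, $n\ge2$,
$1\le p<\infty$, and $\Omega\subset\R^n$ is bounded and open.

\begin{definition}
An upper semicontinuous function $f:\Omega\to\R$ satisfies the
\emph{maximum principle} if $\max_{\overline V}f=\max_{\partial V}f$
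for all nonempty open $V\Subset\Omega$. The \emph{minimum principle}
is the same condition for $-f$. A continuous function with both
properties is \emph{monotone}~\cite{L1907}. A \emph{saddle Morse
function} is a $C^\infty$ function whose Hessian is invertible and
indefinite at each critical point.
\end{definition}

A saddle Morse function has no local extrema and is therefore
monotone. Put $\Ep(v)=\int_\Omega|\nabla v|^p\,dx$. We call $u$ a
\emph{minimizer} if $\Ep(u)\le\Ep(u+\varphi)$ for all
$\varphi\in W^{1,p}_0(\Omega)$. For $p>1$ this means that $u$ is
$p$-harmonic.

For $n=2$ and $1<p<\infty$, Ntalampekos~\cite[Theorem~1.6]{N2020}
approximated monotone functions uniformly and in $W^{1,p}$ by monotone
$C^{1,\alpha}_{\loc}$ functions, keeping the boundary values and not
increasing the energy. His approximants are $p$-harmonic on a set of
nearly full measure and smooth off a discrete set.
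Zhong~\cite[Theorem~1]{Z2026} obtained $C^{1,\alpha}_{\loc}$
approximants in every dimension, again for $1<p<\infty$, as solutions
of double-obstacle problems. In the plane he obtained $C^\infty$
approximants~\cite[Theorem~4]{Z2026}, using the quasiregularity of
$p$-harmonic gradients. Two questions are left open for $n\ge3$
in~\cite[Subsection~1.4]{Z2026}.

\begin{question}\label{que1}
Can the approximants be $C^\infty$ if their energies are only required
to converge?
\end{question}

\begin{question}\label{que2}
Can they be $p$-harmonic on open sets of nearly full measure?
\end{question}

\subsection{Analytic approximation and critical-point replacement}

\begin{maintheorem}\label{thm1}
Let $u\in C(\Omega)\cap W^{1,p}(\Omega)$ be monotone. There are
monotone functions $u_j\in W^{1,p}(\Omega)$ such that
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=2.8em]
\item $u_j$ is real analytic in $\Omega$, and is a saddle Morse
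function on each component of $\Omega$ where $u$ is nonconstant;
\item $\sup_\Omega|u_j-u|\to0$;
\item $u_j\to u$ strongly in $W^{1,p}(\Omega)$;
\item $\Ep(u_j)<\Ep(u)$ for every $j$, unless $u$ is a minimizer;
\item $u_j-u\in W^{1,p}_0(\Omega)$.
\end{enumerate}
The statement remains true if \textup{(A)} is replaced by
\begin{enumerate}[label=\textup{(A$'$)},leftmargin=2.8em]
\item $u_j\in C^\infty(\Omega)$ is a saddle Morse function on the same
components, and is locally affine on an open set $G_j$ with
$|\Omega\setminus G_j|\to0$.
\end{enumerate}
\end{maintheorem}

Affine functions are $p$-harmonic, so the version with (A$'$) answers
Questions~\ref{que1} and~\ref{que2} with a single sequence.

The exception in (D) cannot be removed. For $p>1$, a $p$-harmonic
function is the unique minimizer with its boundary values, and it need
not be smooth~\cite[Proposition~2.4 and Theorem~6]{Z2026}. Thus, for
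$p>1$, smooth monotone approximants satisfying (B), (C), (E) and
$\Ep(u_j)\le\Ep(u)$ exist \emph{if and only if} $u$ is not a nonsmooth
$p$-harmonic function. For $p=2$ they always exist.

The construction also controls the gradient pointwise.

\begin{maintheorem}\label{thm2}
In either version of Theorem~\ref{thm1}, each of the following can be
arranged.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\nabla u$ is bounded, then
$\limsup_j\|\nabla u_j\|_\infty\le\|\nabla u\|_\infty$.
\item If $u\in C^1(\Omega)$, then $\nabla u_j\to\nabla u$ locally
uniformly.
\end{enumerate}
\end{maintheorem}

Part (ii) extends the planar replacement theorem for $p$-harmonic
functions~\cite[Theorem~2]{Z2026} to all dimensions. No equation is
needed, and the critical points need not be isolated.

\begin{corollary}\label{cor1}
Let $V\subset\R^n$ be open and let $u\in C^1(V)$ be monotone. Suppose
that the critical set $Z$ of $u$ is compact and that $u$ is smooth in
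$V\setminus Z$. For each open $O$ with $Z\subset O\subset V$ and each
$\eta>0$, there is a saddle Morse function $\widetilde u$ on $V$ such
that $\widetilde u-u$ has compact support in $O$ and
$\|\widetilde u-u\|_{C^1(V)}<\eta$.
\end{corollary}

\subsection{Discontinuous functions and the scope of the results}

Following Manfredi~\cite{M1994}, $u\in W^{1,p}(\Omega)$ is
\emph{weakly monotone} if $m\le u\le M$ almost everywhere in a domain
$V\Subset\Omega$ whenever $m\le M$ and both $(m-u)^+$ and $(u-M)^+$
belong to $W^{1,p}_0(V)$. Such functions may be discontinuous when
$p<n$.

\begin{maintheorem}\label{thm3}
For every weakly monotone $u\in W^{1,p}(\Omega)$ there are monotone
functions $u_j$ satisfying \textup{(A)}, \textup{(C)}, \textup{(D)}
and \textup{(E)}. Here \textup{(A)} may be replaced by \textup{(A$'$)}.
\end{maintheorem}

For $n\ge3$ we find the exact hypothesis. Define the envelopes
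\[
 u^*(x)=\lim_{r\to0}\esssup_{B(x,r)}u,\qquad
 u_*(x)=\lim_{r\to0}\essinf_{B(x,r)}u .
\]
They are upper and lower semicontinuous, respectively, and
$u_*\le u\le u^*$ almost everywhere.

\begin{maintheorem}\label{thm4}
Let $n\ge3$ and $u\in W^{1,p}(\Omega)$. If $p\le n-1$, the conclusion
of Theorem~\ref{thm3} holds with no assumption on $u$. If $p>n-1$, the
following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $u$ is the weak $W^{1,p}$ limit of a sequence of continuous
monotone functions.
\item $u$ is locally bounded, $u_*=u^*$ outside an $\Hm^1$-null set,
$u^*$ satisfies the maximum principle, and $u_*$ satisfies the minimum
principle.
\item The conclusion of Theorem~\ref{thm3} holds for $u$.
\end{enumerate}
For $p\ge n$, condition \textup{(b)} holds exactly when $u$ has a
continuous monotone representative.
\end{maintheorem}

The threshold $n-1$ is sharp, since a nonzero test function violates
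(b). We do not determine the closure of the monotone functions for
$n=2$ and $p<2$, where Theorem~\ref{thm3} gives only a sufficient
condition. The table compares our results with the earlier ones.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\linewidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
 & In \cite{N2020,Z2026} & Here\\
\midrule
Regularity & $C^{1,\alpha}_{\loc}$; $C^\infty$ if $n=2$ & real analytic, all $n$\\
Exponents & $1<p<\infty$ & $1\le p<\infty$\\
Large $p$-harmonic set & $n=2$ & all $n$\\
Local replacement & $n=2$, $p$-harmonic input & all $n$, $C^1$ monotone input with compact critical set\\
Hypothesis & continuous and monotone & weakly monotone; an exact condition if $n\ge3$\\
\bottomrule
\end{tabularx}
\end{center}

One motivation in~\cite{N2020} was the approximation of Sobolev
homeomorphisms by diffeomorphisms. A solution of that problem in
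dimension three has been announced in~\cite{OA2026}. For mappings of
planar domains, weak and strong closures were compared by Iwaniec and
Onninen~\cite{IO2017} and by De Philippis and Pratelli~\cite{DP2020}.
We do not use these results, and ours say nothing about injectivity.

\subsection{Organization of the proof}

We work with piecewise affine functions and use no nonlinear
regularity theory. Section~\ref{sec2} provides a piecewise affine
approximation, which in general is not monotone. In
Section~\ref{sec3} we cut off its peaks and fill its pits. This
operation goes back to Lebesgue~\cite{L1907}. Related operations appear
in the work of Haj\l asz and Mal\'y~\cite{HM2002} and in topological
simplification~\cite{BLW2012}.

Section~\ref{sec4} tilts the resulting plateaus without changing the
boundary values. The argument is a version, for infinite graphs, of the
idea behind $st$-numberings~\cite{LEC1967}. Section~\ref{sec5} smooths
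the tilted function. Away from the vertices we mollify as Grove and
Shiohama do for distance functions~\cite{GS1977}. At a vertex we insert
a harmonic function, which takes the place of the classical
cancellation of extrema~\cite[Section~8]{Mi1965}; compare
Calabi~\cite{Ca1969}.

Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec6}.
Section~\ref{sec7} proves Theorems~\ref{thm3} and~\ref{thm4}, using
Manfredi's oscillation estimate~\cite{M1994} and homogeneous extension
in cubes as in~\cite{B1991}.

\section{Piecewise affine approximation}\label{sec2}

From now on $\Omega$ is connected. General open sets are treated in
Subsection~\ref{subsec1}. Closedness, supports and local finiteness are
understood relative to $\Omega$. A \emph{gauge} is a positive
continuous function on $\Omega$. A continuous function in
$W^{1,p}(\Omega)$ that tends to zero at $\partial\Omega$ belongs to
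$W^{1,p}_0(\Omega)$. We therefore take all gauges that measure errors
to be smaller than $\dist(\cdot,\partial\Omega)$.

A continuous function is \emph{piecewise affine} if each compact subset
of $\Omega$ is covered by finitely many simplices on which the function
is affine. This class is stable under minima of two functions and under
locally finite sums. Each member is affine on the simplices of some
locally finite triangulation of $\Omega$; see~\cite[Chapter~III]{H1969}.

\begin{lemma}\label{lem1}
Let $w\in W^{1,p}(\Omega)$ and $\eta>0$. There is a piecewise affine
$f\in w+W^{1,p}_0(\Omega)$ with $\|f-w\|_{W^{1,p}}<\eta$ and the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $w$ is continuous, then $\sup|f-w|<\eta$. If $w$ is $C^1$,
then $\|\nabla f-\nabla w\|_\infty<\eta$. If $\nabla w$ is bounded,
then $\|\nabla f\|_\infty<\|\nabla w\|_\infty+\eta$.
\item Any finitely many given inequalities of the form $w_*>t$ on
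$\Gamma$, or $w^*<t$ on $\Gamma$, with $\Gamma$ closed in $\Omega$,
hold also for $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin as in~\cite{MS1964}. Take a locally finite smooth partition of
unity $\{\psi_k\}$ with compact supports, let $w_k$ be the
mollification of $w$ at a radius $r_k$, and put
$\widetilde w=\sum_k\psi_kw_k$. Then
\[
 \widetilde w-w=\sum_k\psi_k(w_k-w),\qquad
 \nabla\widetilde w=\sum_k\psi_k\nabla w_k+\sum_k(w_k-w)\nabla\psi_k .
\]
Choose the $r_k$ so that the errors are summable in the relevant norms.
Then $\widetilde w-w\in W^{1,p}_0(\Omega)$, and $\widetilde w$ satisfies
the stated estimates with $\eta/2$. If $w_*>t$ on $\Gamma$, then $w>t$
almost everywhere near the compact set $\Gamma\cap\supp\psi_k$. Hence
$w_k>t$ on that set for small $r_k$, and $\widetilde w>t$ on $\Gamma$.
Upper bounds are treated in the same way.

Now replace each $\psi_kw_k$ by its piecewise linear interpolant on a
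fine standard triangulation of $\R^n$. The interpolants converge in
$W^{1,\infty}$ as the mesh shrinks, and their supports can be kept
locally finite in $\Omega$. For any gauge $\eps$ we can thus make their
sum $f$ satisfy
$|f-\widetilde w|+|\nabla f-\nabla\widetilde w|<\eps$. A small enough
gauge preserves all the strict inequalities.
\end{proof}

\section{Levelling peaks and pits}\label{sec3}

An \emph{escape set} is a connected subset of $\Omega$ that is not
relatively compact in $\Omega$. A continuous $f$ satisfies the maximum
principle if and only if all components of all sets $\{f>t\}$ are
escape sets~\cite[Lemma~2.1]{Z2026}. For $f\in C(\Omega)$ define
\[
 f^\dn(x)=\sup\Bigl\{\inf_\Gamma f:\ \Gamma\text{ is an escape set
 containing }x\Bigr\},\qquad f^\up=-(-f)^\dn .
\]
Then $f^\dn\le f\le f^\up$. Both operations preserve order and commute
with the addition of constants. If $f$ is monotone, then
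$f^\dn=f=f^\up$. Adjoining a connected set to an escape set shows that
\begin{equation}\label{eq1}
 f^\dn(x)\ge\min\Bigl\{\inf_\gamma f,\ f^\dn(y)\Bigr\}
 \qquad\text{if $\gamma\subset\Omega$ is connected and }x,y\in\gamma .
\end{equation}

\begin{lemma}\label{lem2}
Let $f\in W^{1,p}(\Omega)$ be piecewise affine. Then $g=(f^\dn)^\up$ is
piecewise affine and monotone, and for some measurable set $A$,
\[
 f^\dn\le g\le f^\up,\qquad g-f\in W^{1,p}_0(\Omega),\qquad
 \nabla g=\one_A\nabla f\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
We first study $F=f^\dn$. Suppose that $F(x)=-\infty$. For each
$t<f(x)$, the component $C_t$ of $\{f>t\}$ containing $x$ is then
relatively compact, so $(f-t)\one_{C_t}\in W^{1,p}_0(\Omega)$. As
$t\to-\infty$, the gradients of these functions stay bounded in $L^p$
while their $L^p$ norms diverge. This contradicts Poincar\'e's
inequality. Thus $F$ is finite.

Let $\tau$ be a simplex of a triangulation on whose simplices $f$ is
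affine. Let $y$ maximize $f$ on $\tau$, and put $c_\tau=F(y)$. For
$x\in\tau$, applying \eqref{eq1} to the segment $[x,y]$ in both
directions gives $F(x)\ge\min\{f(x),c_\tau\}$ and $c_\tau\ge F(x)$.
Hence
\[
 F=\min\{f,c_\tau\}\quad\text{on }\tau .
\]
So $F$ is piecewise affine, and it is locally constant on the open set
$\{F<f\}$.

Put $h=f-F$ and let $\delta>0$. On a component $D$ of $\{h>\delta\}$,
the function $F$ is a constant $c$ and $f>c+\delta$. Therefore $D$ is
not an escape set, and $(h-\delta)\one_D$ is a compactly supported
Lipschitz function with gradient $\one_D\nabla f$. Sum over $D$ and
then let $\delta\to0$. By Poincar\'e's inequality both limits exist in
$W^{1,p}_0(\Omega)$. Thus $h\in W^{1,p}_0(\Omega)$ and
$\nabla F=\one_{\{F=f\}}\nabla f$.

If $F(x)>t$, some escape set $\Gamma\ni x$ has $\inf_\Gamma f>t$, and
then $F>t$ on all of $\Gamma$. Hence $F$ satisfies the maximum
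principle.

We claim that if $f$ satisfies the minimum principle, so does $F$.
Suppose that $C$ is a relatively compact component of $\{F<t\}$. If
$F(x)=f(x)$ at some $x\in C$, then $C$ contains the component of
$\{f<t\}$ through $x$, which is an escape set. So $F<f$ throughout $C$,
and $F$ is constant there. This is impossible because $F=t$ on
$\partial C$. The claim follows.

Apply these facts with $-F$ in place of $f$. They show that $g=F^\up$
satisfies the minimum principle, inherits the maximum principle from
$F$, and has the stated Sobolev properties. Finally,
$F\le F^\up\le f^\up$.
\end{proof}

\begin{definition}
A \emph{levelling sequence} for $u\in W^{1,p}(\Omega)$ is a sequence of
piecewise affine functions $f_j\in u+W^{1,p}_0(\Omega)$ such that
$f_j\to u$ in $W^{1,p}(\Omega)$ and $f_j^\up-f_j^\dn\to0$ in measure.
\end{definition}

The next lemma does not rely on uniform convexity, so it includes
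$p=1$.

\begin{lemma}\label{lem3}
If $(f_j)$ is a levelling sequence for $u$, then
$g_j=(f_j^\dn)^\up\to u$ strongly in $W^{1,p}(\Omega)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem2}, $h_j=f_j-g_j$ belongs to $W^{1,p}_0(\Omega)$,
satisfies $|h_j|\le f_j^\up-f_j^\dn$, and has gradient
$\one_{S_j}\nabla f_j$ for some set $S_j$. Rellich's theorem gives
$h_j\to0$ in $L^p$. Since $\nabla f_j\to\nabla u$ in $L^p$, it follows
that $\one_{S_j}\nabla u\to0$ in distributions. These fields are
dominated by $|\nabla u|\in L^1$, so the convergence extends to bounded
measurable test fields. Testing with $\nabla u/|\nabla u|$, taken to be
zero where $\nabla u=0$, gives $\int_{S_j}|\nabla u|\to0$. By dominated
convergence in measure, $\one_{S_j}\nabla u\to0$ in $L^p$. Hence
$\nabla h_j\to0$ in $L^p$.
\end{proof}

\section{Removal of plateaus}\label{sec4}

Fix a locally finite triangulation $\mathcal T$ of $\Omega$, and let
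$G$ be its graph of vertices and edges. This graph is infinite,
connected and locally finite. It stays connected after the removal of
any vertex $z$. Indeed, $\Omega\setminus\{z\}$ is connected because
$n\ge2$, and it retracts onto the subcomplex obtained by deleting the
open star of $z$.

We identify functions on the vertices with their piecewise affine
extensions. A \emph{plateau} of $h$ is a component of the subgraph
induced by a level set of $h$. A \emph{neighbor} of a set of vertices
is a vertex outside the set that is adjacent to it. We call $h$
\emph{balanced} if every finite plateau has both a higher and a lower
neighbor.

Equivalently, for each nonempty finite set $F$ of vertices, the values
of $h$ on $F$ lie between its minimum and its maximum over the
neighbors of $F$. Indeed, if the upper bound fails, the plateau through
a highest vertex of $F$ lies in $F$ and has no higher neighbor. For the
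converse, take $F$ to be the plateau. In particular, pointwise limits
of balanced functions are balanced.

A monotone $h$ is balanced. To see this, apply the maximum and minimum
principles to the union of the open stars of the vertices of a finite
plateau. The boundary of this union consists of simplices spanned by
neighbors of the plateau.

\begin{lemma}\label{lem4}
Let $h$ be balanced and nonconstant, and let $ab$ be an edge with
$h(a)=h(b)$. There are a finite set $F$ of vertices, containing exactly
one of $a$ and $b$, and a sign such that $h\pm\delta\one_F$ is balanced
for all small $\delta>0$.
\end{lemma}

\begin{proof}
Let $P$ be the plateau containing $a$ and $b$. Consider simple paths in
$P$, allowing a single vertex. Such a path has type \emph{up} or
\emph{down} if it is finite and its last vertex is adjacent to a higher
or a lower vertex, respectively. It has type $\infty$ if it is
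infinite. We claim that there are disjoint paths $\alpha,\beta$ in $P$,
starting at $a$ and $b$, to which different types can be assigned.

No single vertex separates $\{a,b\}$ from the vertices at a given large
distance from $a$. Menger's theorem~\cite[Theorem~3.3.1]{D2017} and a
diagonal argument therefore give disjoint infinite paths in $G$
starting at $a$ and $b$. Stop each just before it first leaves $P$, if
it does. The resulting paths $\alpha,\beta$ both have a type.

Suppose that the types are the same. Then some path $\gamma$ in $P$
starting at $a$ has a different type. If the common type is $\infty$,
this holds because $h$ is nonconstant, so that $P$ has a neighbor.
Otherwise it holds because $P$ is either infinite or has neighbors of
both kinds. One of $\gamma$ and $\alpha\cup\beta$ is finite, so
$\gamma$ has a last vertex $z$ on $\alpha\cup\beta$. Replace the part
after $z$ of the path that contains $z$ by the part of $\gamma$ after
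$z$. This proves the claim.

After replacing $h$ by $-h$ and exchanging $a$ and $b$ if necessary,
$\alpha$ starts at $a$ and has type down, while $\beta$ has type up or
$\infty$. Every component of $P\setminus\alpha$ is adjacent to the
finite set $\alpha$, so there are finitely many components. Let $F$ be
the union of $\alpha$ and those finite components that have no higher
neighbor. Then $F$ is finite and connected. It does not contain $b$,
because the component of $b$ contains $\beta$.

For small $\delta>0$, passing to $h-\delta\one_F$ preserves every
strict inequality between adjacent vertices. Thus only the plateau $P$
is affected. It splits into $F$ and the remaining components of
$P\setminus\alpha$. The plateau $F$ has the higher neighbor $b$, and it
has a lower neighbor at the end of $\alpha$. Each remaining finite
component has a higher neighbor by the choice of $F$, and a lower
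neighbor in $\alpha$.
\end{proof}

\begin{proposition}\label{prop1}
Let $g$ be monotone, nonconstant, and affine on the simplices of
$\mathcal T$, and let $\eps$ be a gauge. There is a function $h$,
affine on the same simplices, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|h-g|+|\nabla h-\nabla g|<\eps$ on every closed $n$-simplex;
\item $h$ is nonconstant on every edge;
\item every vertex has a higher and a lower neighbor.
\end{enumerate}
\end{proposition}

\begin{proof}
List the edges as $e_1,e_2,\ldots$ and put $h_0=g$. If $h_{k-1}$ is
nonconstant on $e_k$, let $h_k=h_{k-1}$. Otherwise obtain $h_k$ from
Lemma~\ref{lem4}, with $\delta=\delta_k$. Let $\Delta_k>0$ be the
oscillation of $h_k$ on $e_k$. The change has compact support, so we
may require
\[
 |h_k-h_{k-1}|+|\nabla h_k-\nabla h_{k-1}|\le2^{-k-1}\eps,
 \qquad \delta_k\le2^{-k-1}\Delta_i\quad(i<k).
\]
All $h_k$ are balanced and nonconstant. Their limit $h$ is balanced,
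satisfies (i), and has oscillation at least $\Delta_i/2$ on $e_i$. Its
plateaus are therefore single vertices, which gives (iii).
\end{proof}

\section{Smoothing without local extrema}\label{sec5}

For a locally Lipschitz function $h$, let $\partial h(x)$ be its Clarke
gradient~\cite{C1983}. This is the intersection over $r>0$ of the
closed convex hulls of the essential ranges of $\nabla h$ on $B(x,r)$.
The point $x$ is \emph{regular} if $0\notin\partial h(x)$.
Equivalently, some vector $\xi$ satisfies $\xi\cdot\nabla h\ge c>0$
almost everywhere near $x$. We say that $h$ is of \emph{saddle type} if
it is a saddle Morse function near each nonregular point. The
nonregular points then form a closed discrete set.

Given a continuous vector field $X$ and a gauge $\Lambda$, we write
$|\partial h-X|<\Lambda$ if $|\zeta-X(x)|<\Lambda(x)$ for all $x$ and
all $\zeta\in\partial h(x)$.

\subsection{Mollification at regular points}

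\begin{lemma}\label{lem5}
Let $h$ be locally Lipschitz with $|\partial h-X|<\Lambda$. Let $O$ be
an open set of regular points, and suppose that $h$ is smooth near
every point of $\Omega\setminus O$. For each gauge $\eps$ there is
$v\in C^\infty(\Omega)$ with
\[
 \supp(v-h)\subset O,\qquad \nabla v\ne0\ \text{ in }O,\qquad
 |v-h|<\eps,\qquad |\nabla v-X|<\Lambda .
\]
\end{lemma}

\begin{proof}
Choose a locally finite smooth partition of unity
$\psi_0,\psi_1,\ldots$ such that $h$ is smooth near $\supp\psi_0$ and
$\supp\psi_k$ is a compact subset of $O$ for $k\ge1$. Let $h_k$ be the
mollification of $h$ at a radius $r_k$, and put
$v=\psi_0h+\sum_{k\ge1}\psi_kh_k$. Then $v$ is smooth, it equals $h$
off the closed set $N=\bigcup_{k\ge1}\supp\psi_k\subset O$, and
\begin{equation}\label{eq2}
 \nabla v=\Bigl(\psi_0\nabla h+\sum_{k\ge1}\psi_k\nabla h_k\Bigr)
 +\sum_{k\ge1}(h_k-h)\nabla\psi_k .
\end{equation}

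Cover $N$ by a locally finite family of small compact sets $C_i$ with
the following property. Almost everywhere near $C_i$, the gradient
$\nabla h$ lies in a compact convex set $A_i$ such that $0\notin A_i$
and $A_i\subset B(X(x),\Lambda(x))$ for all $x\in C_i$. Each
$\supp\psi_k$ meets finitely many $C_i$. For small radii $r_k$, the
bracket in \eqref{eq2} therefore lies in $A_i$ on $C_i$, while the last
sum and $v-h$ are smaller than any prescribed gauge. The conclusions
follow.
\end{proof}

\subsection{Harmonic replacement at a vertex}

\begin{lemma}\label{lem6}
Let $H:\R^n\to\R$ be Lipschitz, positively homogeneous of degree one,
and regular at every $x\ne0$. Suppose that $H$ takes both signs, and
let $L>\Lip H$. There is a function $K$ of saddle type on $\R^n$ with
$\Lip K<L$ that equals $H$ outside a compact set.
\end{lemma}

\begin{proof}
\emph{Step 1: a smooth cone.} Let $\varrho$ be a standard mollifier
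supported in the unit ball, and put
$H_s(x)=\int H(x+s|x|y)\varrho(y)\,dy$. This function is homogeneous of
degree one and smooth off the origin, and
\[
 |H_s(x)-H(x)|\le Ls|x|,\qquad
 \Bigl|\nabla H_s(x)-\int\nabla H(x+s|x|y)\varrho(y)\,dy\Bigr|\le Ls .
\]
By homogeneity and compactness of the sphere, there is $c>0$ such that
each $x\ne0$ admits a unit vector $\xi$ with $\xi\cdot\nabla H\ge c$
almost everywhere in $B(x,c|x|)$. Take $\chi\in C_c^\infty(B(0,2))$
with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$, and put
$K_1=H+\chi(H_s-H)$. Near $x$ we then have
$\xi\cdot\nabla K_1\ge c-O(s)$, and $\Lip K_1\le\Lip H+O(s)$, with
constants independent of $x$. Fix $s$ so small that $K_1$ is regular
off the origin, $(1+s)\Lip K_1<L$, and $H_s$ takes both signs. Note
that $\nabla H_s\ne0$ off the origin.

\emph{Step 2: filling the cone.} Write $H_s(r\omega)=ra(\omega)$, where
$|\omega|=1$. Since $|\nabla H_s|^2=a^2+|\nabla_\omega a|^2$, zero is a
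regular value of $a$. Choose $\sigma>0$ such that every number in
$[-\sigma,\sigma]$ is an attained regular value of $a$. Let $\beta$ be
smooth and odd, with $\beta'>0$ on $(-\sigma,\sigma)$ and $\beta=1$ on
$[\sigma,\infty)$. Then $\beta(t)/t$ extends to a smooth positive
function on $\R$, so
\[
 D=\{r\omega:\ 0\le r<\beta(a(\omega))/a(\omega)\}
\]
is a smooth bounded star-shaped domain. On $\partial D$ the vector $x$
points strictly outward, and $H_s=\beta(a)$. Let
$w\in C^\infty(\overline D)$ be the harmonic function with these
boundary values. It is nonconstant, and $|w|\le1$.

We check that the Lipschitz function equal to $w$ in $D$ and to $H_s$
outside $D$ is regular at each $x=r\omega\in\partial D$.
\begin{itemize}
\item If $|a(\omega)|<\sigma$, then $w$ and $H_s$ have the same nonzero
tangential gradient at $x$. Take it as $\xi$.
\item If $a(\omega)\ge\sigma$, then $w$ attains its maximum at $x$.
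Hopf's lemma~\cite[Lemma~3.4]{GT2001} gives $x\cdot\nabla w(x)>0$, and
$x\cdot\nabla H_s(x)=H_s(x)=1$. Take $\xi=x$.
\item If $a(\omega)\le-\sigma$, the same argument works with $\xi=-x$.
\end{itemize}

In particular, the critical set of $w$ is a compact subset of $D$. Take
$\chi_1\in C_c^\infty(D)$ equal to one near this set. By Sard's
theorem, choose a small vector $b$ such that $-b$ is a regular value of
$\nabla w$, and replace $w$ by $w+\chi_1(x)\,b\cdot x$. All critical
points now lie in the interior of $\{\chi_1=1\}$. Their Hessians are
invertible and have trace zero, so they are indefinite. We have
obtained a Lipschitz function $K_2$ of saddle type that equals $H_s$
outside $D$.

\emph{Step 3: the Lipschitz bound.} Choose $\kappa\in(0,1)$ with
$\kappa\Lip K_2<L$. Since $\int_0^1dr/r=\infty$, there is a smooth
nondecreasing $\theta$ with $\theta=\kappa$ near $0$, $\theta=1$ on
$[1/2,\infty)$, and $r\theta'(r)\le s$. In the unit ball, the gradient
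of $\theta(|x|)K_1(x)$ has radial component $(\theta+r\theta')a$ and
angular component $\theta\nabla_\omega a$. Hence this function is
regular off the origin, and its Lipschitz constant is at most
$(1+s)\Lip K_1<L$. Near the origin it equals $\kappa H_s$. Replacing it
there by $\kappa\rho K_2(x/\rho)$, with $\rho$ small, gives $K$.
\end{proof}

\subsection{From piecewise affine to analytic functions}

\begin{proposition}\label{prop2}
Let $g\in W^{1,p}(\Omega)$ be piecewise affine, monotone and
nonconstant. Suppose that $|\partial g-X|<\Lambda$, and let $\eta>0$.
There is a saddle Morse function $v\in g+W^{1,p}_0(\Omega)$ with
\begin{equation}\label{eq3}
 \sup|v-g|+\|v-g\|_{W^{1,p}}<\eta,\qquad
 |\nabla v-X|<\Lambda':=\Lambda+2\min\{\Lambda,|X|\}.
\end{equation}
One can take $v$ either real analytic, or locally affine outside a
closed set of measure less than $\eta$.
\end{proposition}

A pair $X,\Lambda$ as in the hypothesis always exists, because
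$\nabla g$ is locally bounded.

\begin{proof}
Take $h$ from Proposition~\ref{prop1}, with a gauge $\eps$ so small
that $|\partial h-X|<\Lambda$ still holds. Let $O$ be an open
neighborhood of the $(n-1)$-skeleton. The skeleton is a null set, so we
can make $|O|$ and $\int_O(|X|+\Lambda)^p$ as small as we wish.

A point $x$ that is not a vertex lies in the relative interior of a
simplex of positive dimension. Let $ab$ be an edge of that simplex with
$h(b)>h(a)$. Every $n$-simplex containing $x$ contains $ab$, and on it
$(b-a)\cdot\nabla h=h(b)-h(a)>0$. Thus $x$ is regular.

Let $z$ be a nonregular vertex. Near $z$ we have $h(x)=h(z)+H(x-z)$,
where $H$ is positively homogeneous of degree one. It is regular off
the origin by the last paragraph, and it takes both signs by
Proposition~\ref{prop1}(iii). Since $0\in\partial h(z)$, we have
$|X(z)|<\Lambda(z)$. Also $\Lip H<\Lambda(z)+|X(z)|$.
Lemma~\ref{lem6} therefore gives $K$ with
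\[
 \Lip K+|X(z)|<\Lambda(z)+2|X(z)|=\Lambda'(z).
\]
Near $z$, replace $h$ by $h(z)+\rho K((x-z)/\rho)$. The change has size
$O(\rho)$ and is supported in a ball of radius $O(\rho)$. Do this at
every nonregular vertex, in disjoint small balls contained in $O$. We
obtain a function $h_1$ of saddle type with $\supp(h_1-h)\subset O$,
$|h_1-h|<\eps$, and $|\partial h_1-X|<\Lambda'$.

Apply Lemma~\ref{lem5} to $h_1$, using the set of its regular points in
$O$. The result $v$ equals $h_1$ near the nonregular points of $h_1$
and has no other critical points. So $v$ is a saddle Morse function.
It is locally affine off the union of the skeleton and $\supp(v-h)$,
which is a closed subset of $O$. Moreover, $|v-g|<3\eps$, and
\[
 |\nabla v-\nabla h|\le4\Lambda\,\one_O\quad\text{a.e.}
\]
Small choices of $\eps$ and $O$ give \eqref{eq3} and
$v-g\in W^{1,p}_0(\Omega)$.

For the analytic version we use Whitney's
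theorem~\cite[Lemma~6]{W1934}: for every gauge $\eps_1$ there is a
real-analytic $\widetilde v$ with $|D^k(\widetilde v-v)|<\eps_1$ for
$k\le2$. The critical points of $v$ lie in the interiors of a locally
finite family of closed balls on which $D^2v$ is invertible and
indefinite. Elsewhere $\nabla v\ne0$. For small $\eps_1$ both
properties pass to $\widetilde v$, as do \eqref{eq3} and the boundary
condition.
\end{proof}

\section{Proof of the approximation theorems}\label{sec6}

\subsection{The energy inequality}

\begin{proposition}\label{prop3}
If a nonconstant $u\in W^{1,p}(\Omega)$ has a levelling sequence
$(f_j)$, then the conclusion of Theorem~\ref{thm3} holds for $u$. The
approximants satisfy $\sup|u_j-f_j|\le\sup(f_j^\up-f_j^\dn)+o(1)$.
\end{proposition}

\begin{proof}
Suppose first that $u$ is not a minimizer. By density of test functions
and Lemma~\ref{lem1}, there is a piecewise affine
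$\varphi\in W^{1,p}_0(\Omega)$, bounded and with bounded gradient, such
that $\Ep(u+\varphi)<\Ep(u)$. Hence
$\Ep(f_j+\varphi)\le\Ep(u)-\gamma$ for some $\gamma>0$ and all large
$j$. Put $t_j=(|\Ep(f_j)-\Ep(u)|+1/j)/\gamma$, so that $t_j\to0$. For
large $j$, convexity gives
\[
 \Ep(f_j+t_j\varphi)\le(1-t_j)\Ep(f_j)+t_j(\Ep(u)-\gamma)
 \le\Ep(u)-1/j .
\]
Replacing $f_j$ by $f_j+t_j\varphi$ changes $f_j$, $f_j^\dn$, $f_j^\up$
and $\nabla f_j$ by amounts that tend uniformly to zero. We may
therefore assume that $\Ep(f_j)<\Ep(u)$ when $u$ is not a minimizer.

In all cases put $g_j=(f_j^\dn)^\up$. By Lemmas~\ref{lem2}
and~\ref{lem3}, these are monotone piecewise affine functions in
$u+W^{1,p}_0(\Omega)$ with $\Ep(g_j)\le\Ep(f_j)$, and $g_j\to u$ in
$W^{1,p}$. They are nonconstant for large $j$. Obtain $u_j$ from
Proposition~\ref{prop2} applied to $g_j$, with $\eta<1/j$ small enough
to preserve any strict energy inequality. The last assertion follows
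from $|g_j-f_j|\le f_j^\up-f_j^\dn$.
\end{proof}

\subsection{Continuous functions}

\begin{proof}[Proof of Theorem~\ref{thm1}]
If $u$ is constant, take $u_j=u$. Otherwise let $f_j$ be given by
Lemma~\ref{lem1} with $w=u$ and $\eta=1/j$. Since $u^\dn=u=u^\up$, we
have
\[
 u-1/j\le f_j^\dn\le f_j^\up\le u+1/j .
\]
Thus $(f_j)$ is a levelling sequence, and Proposition~\ref{prop3} gives
all the assertions, including (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We keep the notation of the last two proofs. In case (i),
\[
 \|\nabla g_j\|_\infty\le\|\nabla f_j\|_\infty
 \le\|\nabla u\|_\infty+o(1).
\]
Apply Proposition~\ref{prop2} with $X=0$ and
$\Lambda=\|\nabla g_j\|_\infty+1/j$.

In case (ii), $\|\nabla f_j-\nabla u\|_\infty\to0$. Fix a compact set
$C\subset\Omega$ and $\kappa>0$. There is $r>0$ such that the following
holds for all large $j$. If $x\in C$ and $|\nabla u(x)|\ge\kappa$, and
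$e=\nabla u(x)/|\nabla u(x)|$, then $f_j$ increases with slope at least
$\kappa/2$ along the segment $[x-re,x+re]\subset\Omega$.

Once $\sup(f_j^\up-f_j^\dn)<\kappa r/2$, we get
$f_j^\dn(x+re)\ge f_j(x)$, and \eqref{eq1} gives $f_j^\dn(x)=f_j(x)$.
Symmetrically, $f_j^\up(x)=f_j(x)$. Thus $g_j=f_j$ on
$C\cap\{|\nabla u|\ge\kappa\}$, and their gradients agree almost
everywhere on that set. On the rest of $C$, $\nabla g_j$ is $0$ or
$\nabla f_j$. Hence
$\esssup_C|\nabla g_j-\nabla u|\le\kappa+o(1)$.

Since $C$ and $\kappa$ are arbitrary, a partition of unity gives gauges
$\Lambda_j$ that tend to zero locally uniformly and satisfy
$|\partial g_j-\nabla u|<\Lambda_j$. Proposition~\ref{prop2} with
$X=\nabla u$ yields $|\nabla u_j-\nabla u|<3\Lambda_j$.
\end{proof}

\subsection{Disconnected sets and local replacement}\label{subsec1}

The hypotheses of Theorems~\ref{thm1}--\ref{thm4} pass to the
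components of an open set. Conversely, a function that is monotone on
every component is monotone. Leave $u$ unchanged on the components
where it is constant. On the $k$th remaining component, choose an
approximant of index at least $j$ whose Sobolev error, and where
relevant whose uniform error and exceptional measure, are below
$2^{-k}/j$. The differences from $u$ then sum to an element of
$W^{1,p}_0(\Omega)$.

If $u$ is not a minimizer, it fails to be one on some component. Choose
the approximant on that component first. Then choose the others so that
their total increase of energy is less than the decrease already
obtained. In Theorem~\ref{thm2}(i), keep the excess in the gradient
bound below $1/j$ on each component. This reduces all four theorems to
connected sets.

\begin{proof}[Proof of Corollary~\ref{cor1}]
We may assume $Z\ne\emptyset$. Choose an open $\Omega$ with
$Z\subset\Omega\Subset O$. Since $\nabla u\ne0$ on $\partial\Omega$, the
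function $u$ is nonconstant on every component of $\Omega$. Take $u_j$
from Theorem~\ref{thm2}(ii) and $\chi\in C_c^\infty(\Omega)$ equal to
one near $Z$. The functions $u+\chi(u_j-u)$ are smooth, and their
differences from $u$ tend to zero in $C^1(V)$. For large $j$, all their
critical points lie in the interior of $\{\chi=1\}$, where they
coincide with $u_j$.
\end{proof}

\section{Discontinuous functions and the closure of the monotone class}\label{sec7}

By Proposition~\ref{prop3}, it suffices to construct levelling
sequences. We use the following criterion.

\begin{lemma}\label{lem7}
Let $u\in W^{1,p}(\Omega)$. Suppose that for each $\eps>0$ there are
$w\in u+W^{1,p}_0(\Omega)$ with $\|w-u\|_{W^{1,p}}<\eps$, finitely many
balls $B_i$ with $|\Omega\setminus\bigcup_iB_i|<\eps$, numbers $t_i$,
and closed escape sets $\Gamma_i^\pm\supset B_i$ such that
\[
 w_*>t_i-4\eps\ \text{ on }\Gamma_i^+,\qquad
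 w^*<t_i+4\eps\ \text{ on }\Gamma_i^- .
\]
Then $u$ has a levelling sequence.
\end{lemma}

\begin{proof}
Lemma~\ref{lem1} gives a piecewise affine $f\in u+W^{1,p}_0(\Omega)$
with $\|f-u\|_{W^{1,p}}<2\eps$ that satisfies the same inequalities.
Then $f^\dn\ge t_i-4\eps$ and $f^\up\le t_i+4\eps$ on $B_i$. So
$f^\up-f^\dn\le8\eps$ outside a set of measure less than $\eps$.
\end{proof}

If $u$ is locally bounded and $u_*=u^*$ almost everywhere, Vitali's
covering theorem gives finitely many disjoint closed balls
$B_i\subset\Omega$ and numbers $t_i$ with
\begin{equation}\label{eq4}
 \Bigl|\Omega\setminus\bigcup_iB_i\Bigr|<\eps,\qquad
 t_i-\eps/2<u_*\le u^*<t_i+\eps/2\ \text{ on }B_i .
\end{equation}

\subsection{Small exponents}

\begin{proposition}\label{prop4}
If $n\ge3$ and $p\le n-1$, every $u\in W^{1,p}(\Omega)$ has a levelling
sequence.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem1}, it is enough to construct the data of
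Lemma~\ref{lem7} when $u$ is piecewise affine. Choose balls as in
\eqref{eq4}. Since $n\ge3$, there are pairwise disjoint polygonal arcs
$\gamma_i$ such that $\gamma_i$ joins $B_i$ to $\partial\Omega$, lies in
$\Omega$ except for its last point, and misses the other balls. Take
disjoint neighborhoods $N_i$ of these arcs, with $N_i$ missing the
balls other than $B_i$.

There are Lipschitz functions $\phi_{i,k}:\R^n\to[0,1]$, supported in
$N_i$ and equal to one on $\gamma_i$, with arbitrarily small $W^{1,p}$
norm. Indeed, logarithmic cutoffs of the distance to $\gamma_i$ have
this property for the exponent $n-1\ge2$, and hence for $p$. With
$\{\psi_k\}$ as in the proof of Lemma~\ref{lem1}, put
\[
 w=u+\sum_{i,k}\psi_k\phi_{i,k}\,(t_i-u).
\]
Each term has compact support and can be made arbitrarily small in
$W^{1,p}$. So we can arrange that $w-u\in W^{1,p}_0(\Omega)$ has norm
less than $\eps$. The function $w$ is continuous, equals $t_i$ on
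$\gamma_i\cap\Omega$, and lies between $u$ and $t_i$ on $B_i$. Take
$\Gamma_i^\pm=B_i\cup(\gamma_i\cap\Omega)$.
\end{proof}

\subsection{Weakly monotone functions}

Assume from now on that $p>n-1$ or $(n,p)=(2,1)$. We recall the
oscillation estimate of~\cite{M1994}. Let $B(x,2r)\Subset\Omega$. For
almost every $s\in(r,2r)$, the trace of $u$ on $\partial B(x,s)$ is
continuous, and the $p$th power of its oscillation is at most
$Cs^{p-n+1}\int_{\partial B(x,s)}|\nabla u|^p$. This is Morrey's
inequality on the sphere, or the fundamental theorem of calculus if
$n=2$. Suppose that, for almost every such $s$, the values of $u$ in
$B(x,s)$ lie almost everywhere between the extreme values of this
trace. Integration in $s$ gives, for the essential oscillation,
\begin{equation}\label{eq5}
 \Bigl(\osc_{B(x,r)}u\Bigr)^p
 \le Cr^{p-n}\int_{B(x,2r)}|\nabla u|^p .
\end{equation}
This applies to monotone and to weakly monotone functions. If
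\eqref{eq5} holds for all such balls, $u$ is locally bounded. Moreover,
the set
\[
 D(u)=\{u_*<u^*\}
\]
is empty if $p\ge n$. If $p<n$, then $\Hm^{n-p}(D(u))=0$, because the
right side of \eqref{eq5} tends to zero at $\Hm^{n-p}$-almost every
point~\cite[Section~2.4.3]{EG2015}. In both cases $\Hm^1(D(u))=0$.

We write $d=\dist(\cdot,\partial\Omega)$. If $\Hm^1(D(u))=0$, then
$d(D(u))$ is a null subset of $\R$. Hence there are arbitrarily small
$s>0$ for which $\{d=s\}$ misses $D(u)$.

\begin{proof}[Proof of Theorem~\ref{thm3}]
The case $n\ge3$, $p\le n-1$ is covered by Proposition~\ref{prop4}. In
the remaining cases, we first show that every component $U$ of the open
set $\{u_*>t\}$ is an escape set.

Suppose that $U\Subset\Omega$, and let $M>t$. Since $u_*\le t$ on
$\partial U$, the compact set $Z=\partial U\cap\{u^*\ge M\}$ lies in
$D(u)$. So either $Z$ is empty, or $p<n$ and $\Hm^{n-p}(Z)=0$. Covering
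$Z$ by small balls gives Lipschitz functions $\phi_k:\R^n\to[0,1]$ that
equal one near $Z$ and tend to zero in $W^{1,p}$. The functions
$(1-\phi_k)(u-M)^+$ vanish almost everywhere near $\partial U$. Since
$u$ is bounded on $U$, they converge to $(u-M)^+$ in $W^{1,p}(U)$. Thus
$(u-M)^+\in W^{1,p}_0(U)$. Weak monotonicity, with $m$ below the
infimum of $u$ on $U$, gives $u\le M$ almost everywhere in $U$. Letting
$M\downarrow t$ contradicts $u_*>t$ on $U$.

We now verify Lemma~\ref{lem7} with $w=u$ and the balls \eqref{eq4}.
Fix $i$, let $U$ be the component of $\{u_*>t_i-\eps\}$ containing
$B_i$, and put $W=\{u_*>t_i-2\eps\}$. Choose
$s_1>s_2>\cdots\to0$ with $s_1<\min_{B_i}d$ and
$\{d=s_m\}\cap D(u)=\emptyset$. On $\overline U\cap\Omega$ we have
$u^*\ge t_i-\eps$. Hence the compact sets $\overline U\cap\{d=s_m\}$ lie
in $W$.

Let $\mathcal C_m$ be the family of components of $W\cap\{d<s_m\}$ that
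contain a point of $U$ with $d\le s_{m+1}$. It is nonempty because $U$
is an escape set. Following a path in $U$ from such a point towards
$B_i$ shows that each member meets the compact set
$\overline U\cap\{d=s_{m+1}\}$. So $\mathcal C_m$ is finite. Each member
of $\mathcal C_{m+1}$ lies in a member of $\mathcal C_m$. K\"onig's
lemma therefore gives $C_1\supset C_2\supset\cdots$ with
$C_m\in\mathcal C_m$.

Pick $x_m\in C_m\cap U$. Join $B_i$ to $x_1$ by a path in $U$, and join
$x_m$ to $x_{m+1}$ by a path in $C_m$. These paths form a locally
finite family. Together with $B_i$ they make a closed escape set
$\Gamma_i^+\subset W$. The same construction for $-u$ gives
$\Gamma_i^-$.
\end{proof}

\subsection{Characterization of the closure}

Under condition (b) of Theorem~\ref{thm4}, a ridge of $u$ may reach the
boundary only by passing through a discontinuity. We reconnect such
ridges, and the corresponding valleys, inside small cubes. The
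assumption $n\ge3$ lets the two kinds of connection avoid each other.

\begin{lemma}\label{lem8}
Let $n\ge3$ and $p<n$, and let $Q$ be a closed cube of side $\ell$. Let
$a\in C(\partial Q)$ belong to $W^{1,p}$ on each face, and let
$\eps,\delta>0$. Then $a$ has an extension
$b\in C(Q)\cap W^{1,p}(Q)$ with
\[
 \int_Q|\nabla b|^p\le C(n,p)\,\ell\int_{\partial Q}|\nabla a|^p+\delta
\]
such that, for every $t$, the set $\{a\ge t\}$ lies in one component of
$\{b\ge t-2\eps\}$ and the set $\{a\le t\}$ lies in one component of
$\{b\le t+2\eps\}$.
\end{lemma}

\begin{proof}
Center $Q$ at the origin, and let $\widehat a$ be the extension of $a$
that is homogeneous of degree zero. Since $p<n$, its energy in $Q$ is
at most $C\ell\int_{\partial Q}|\nabla a|^p$. Cutting off $\widehat a$
near the origin gives an extension $b_0\in C(Q)\cap W^{1,p}(Q)$.

Choose disjoint finite sets $Y^\pm\subset\partial Q$ such that every
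point of $\partial Q$ can be joined to each of them by a path in
$\partial Q$ on which $a$ oscillates by less than $\eps$. For interior
points $z^\pm$ in general position, the sets
$S^\pm=\bigcup_{y\in Y^\pm}[y,z^\pm]$ are disjoint, because $n\ge3$.

For $y\in Y^+$, we have $b_0>a(y)-\eps$ near $y$. Add to $b_0$ a large
nonnegative test function in the interior of $Q$ that vanishes on
$S^-$. In this way we get $b_0>a(y)-\eps$ on the whole of each segment
$[y,z^+]$. Similarly, subtract a nonnegative test function vanishing on
$S^+$ to get $b_0<a(y)+\eps$ on $[y,z^-]$ for $y\in Y^-$. Now each
point of $\{a\ge t\}$ is joined to $z^+$ within $\{b_0\ge t-2\eps\}$.
Each point of $\{a\le t\}$ is joined to $z^-$ within
$\{b_0\le t+2\eps\}$.

Put $b(x)=b_0(x/\rho)$ on $\rho Q$ and $b=\widehat a$ on
$Q\setminus\rho Q$. The connection properties persist, since
$\widehat a$ is constant on rays. The energy in $\rho Q$ is
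$\rho^{n-p}\int_Q|\nabla b_0|^p$, which is less than $\delta$ for small
$\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
For $p\le n-1$, use Propositions~\ref{prop4} and~\ref{prop3}. Let
$p>n-1$. Clearly (c) implies (a).

\emph{Proof that \textup{(a)} implies \textup{(b)}.} Let
$v_k\rightharpoonup u$, with $v_k$ continuous and monotone. Then
$v_k\to u$ in $L^1_{\loc}$. After passing to a subsequence, the
measures $|\nabla v_k|^p\,dx$ converge weakly to a finite measure
$\mu$. By \eqref{eq5},
\[
 \Bigl(\osc_{B(x,r)}u\Bigr)^p
 \le\limsup_k\Bigl(\osc_{B(x,r)}v_k\Bigr)^p
 \le Cr^{p-n}\mu\bigl(\overline B(x,2r)\bigr).
\]
Thus $u$ is locally bounded. The set $D_0$ where
$\limsup_{r\to0}\mu(\overline B(x,r))/r=\infty$ is
$\Hm^1$-null~\cite[Theorem~2.56]{AFP2000}. Off $D_0$ the right side
above tends to zero with $r$, because $p>n-1$. Hence $D(u)\subset D_0$.
Moreover, if $x\notin D_0$ and $u^*(x)<t$, then $v_k<t$ on a fixed ball
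about $x$ for all large $k$.

Let $V\Subset\Omega$ be open, with $u^*<t$ on $\partial V$. For almost
every small $s>0$, the boundary of $V_s=\{\dist(\cdot,V)<s\}$ lies in
$\{u^*<t\}\setminus D_0$. By compactness, $v_k<t$ on $\partial V_s$ for
large $k$, and hence in $V_s$. So $u^*\le t$ on $\overline V$. This is
the maximum principle for $u^*$. The argument for $u_*$ is symmetric.

\emph{Proof that \textup{(b)} implies \textup{(c)}.} Almost every
sphere with a given center misses $D(u)$, and on such a sphere
$u^*=u_*$ is the trace of $u$. The two principles in (b) therefore give
\eqref{eq5}. If $p\ge n$, then $D(u)$ is empty. So $u$ has a continuous
monotone representative, and Theorem~\ref{thm1} applies.

Let $n-1<p<n$. Fix $\eps>0$ and balls as in \eqref{eq4}. The closed
null set $E=\{u^*-u_*\ge\eps\}$ misses these balls. Choose
$\infty=s_0>s_1>\cdots\to0$ with $\{d=s_m\}\cap D(u)=\emptyset$. The
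sets $E_m=E\cap\{s_{m+1}<d<s_m\}$ are compact and cover $E$. Take open
sets $N_m$ with $E_m\subset N_m\subset\{s_{m+1}<d<s_m\}$ that miss the
balls. We can make $\sum_m\int_{N_m}|\nabla u|^p$ as small as we wish.

For each $m$, take a cubical grid with side $\ell_m$ so small that all
cubes meeting $E_m$ lie in $N_m$. Keep only these cubes. The
projections of $D(u)$ to the coordinate axes are null. By Fubini's
theorem we can therefore translate the grid so that the boundaries of
these cubes miss $D(u)$, the trace of $u$ on each face is in $W^{1,p}$,
and
\[
 \ell_m\sum_Q\int_{\partial Q}|\nabla u|^p
 \le2n\int_{N_m}|\nabla u|^p .
\]
Taken over all $m$, the cubes form a locally finite family. Their
interiors are disjoint and cover $E$.

On each cube $Q$, replace $u$ by the extension $b_Q$ of
$u^*|_{\partial Q}$ from Lemma~\ref{lem8}, with $\sum_Q\delta_Q$ small.
Call the resulting function $w$. By the energy bounds and Poincar\'e's
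inequality, we can arrange that $w-u\in W^{1,p}_0(\Omega)$ has norm
less than $\eps$. On each closed cube $w_*=w^*=b_Q$. Off the cubes, $w$
and $u$ have the same envelopes.

Fix $i$, and let $A$ be the component of the closed set
$T=\{u^*\ge t_i-\eps\}$ that contains $B_i$. We claim that $A$ is not
compact. A compact component of the locally compact space $T$ lies in a
compact, relatively open subset of $T$. A small Euclidean neighborhood
$V\Subset\Omega$ of that subset would have $u^*<t_i-\eps$ on
$\partial V$. This contradicts the maximum principle for $u^*$.

If a cube $Q$ meets $A$, then so does $\partial Q$. By
Lemma~\ref{lem8}, the set $A\cap\partial Q$ lies in a single component
$A_Q$ of $\{b_Q\ge t_i-3\eps\}$. Put
\[
 \Gamma_i^+=\Bigl(A\setminus\bigcup_Q\operatorname{int}Q\Bigr)
 \cup\bigcup_{Q\cap A\ne\emptyset}A_Q .
\]
This set contains $B_i$. By local finiteness it is closed and not
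compact. It is also connected. Indeed, a partition of $\Gamma_i^+$ into
two nonempty closed sets would give such a partition of $A$, by
assigning $A\cap Q$ to the part that contains $A_Q$.

On each $A_Q$ we have $w_*\ge t_i-3\eps$. The other points of
$\Gamma_i^+$ lie off the cubes, and hence off $E$. There
$w_*=u_*>u^*-\eps\ge t_i-2\eps$. The set $\Gamma_i^-$ is built in the
same way from $\{u_*\le t_i+\eps\}$, with the same function $w$.
Lemma~\ref{lem7} and Proposition~\ref{prop3} now give (c).
\end{proof}

\end{document}
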